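\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
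\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\Crit}{\operatorname{Crit}^{\mathrm{fin}}}
\newcommand{\mf}{\mathsf{mf}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\del}{\partial}
\newcommand{\g}{{\bm{g}}}
\newcommand{\bt}{{\bm{t}}}
\newcommand{\bq}{{\bm{q}}}
\newcommand{\ba}{{\bm{a}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kos}{/\!\!/}

\title[Thick subcategories of matrix factorizations]{Classifying thick subcategories of matrix factorizations over a locally complete intersection ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

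\begin{document}

\begin{abstract}
We classify all thick subcategories of the homotopy category of matrix factorizations of an arbitrary element in a locally complete intersection ring. The subcategories are not assumed to be closed under a tensor action, and the ring is not assumed to be a quotient of a regular ring. The classifying invariant records the joint eigenvalues of the Eisenbud operators on the fibers of a factorization. For a regular ring modulo a regular sequence, the classifying space is the part of a critical locus that is finite over the base. As consequences we determine which two-periodic complexes are built from the ring and, in the case of a regular sequence, which factorizations extend from a principal open set. We also show that a noetherian ring is locally complete intersection exactly when thick subcategories of two-periodic complexes that intersect trivially are orthogonal.
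\end{abstract}

\maketitle

\section*{Introduction}

Over a commutative noetherian ring $R$, the theorem of Hopkins~\cite{Hopkins} and Neeman~\cite{Neeman} says that one perfect complex builds another exactly when its support contains that of the other. There is a curved version of this result. For $f\in R$, write $\mf(R,f)$ for the homotopy category of matrix factorizations of $f$ on finitely generated projective modules. Hirano~\cite{Hirano}, and Liu and Pollitz~\cite{LP} in the more general setting of curved dg modules, showed that support in $\spec R$ classifies those thick subcategories of $\mf(R,f)$ that are closed under tensoring with $\mf(R,0)$.

When $R$ is regular this closure condition is automatic. When $R$ is singular it is very restrictive. For instance, if $k$ is a field and $R=k[z]/(z^2)$, then $\mf(R,0)$ has two thick tensor ideals, while the complexes
\[
\cdots\to R\xrightarrow{\ z\ }R\xrightarrow{\ \lambda z\ }R\xrightarrow{\ z\ }R\to\cdots\qquad(\lambda\in k)
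\]
generate pairwise distinct thick subcategories. In this article we remove the closure condition for every ring that is \emph{locally complete intersection}. This means that each completed local ring $\widehat{R_\p}$ is a regular local ring modulo a regular sequence.

Let $R$ be such a ring and let $c(\p)$ be the codimension of $R_\p$. For $P$ in $\mf(R,f)$, the homology of the fiber $P\otimes_R\kappa(\p)$ carries $c(\p)$ commuting Eisenbud operators. In the theory of support varieties these operators raise degree by two, and so they define a cone. Here they act on a finite dimensional vector space, and so they have eigenvalues. We write $\Eig(P)$ for the set of their joint eigenvalues as $\p$ varies, and $\Eig(R,f)$ for the union of the sets $\Eig(P)$. The precise definitions, and the specialization order on these sets, are given in Definition~\ref{def_eig}.

\begin{introthm}\label{thm_A}
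Let $R$ be locally complete intersection and $f\in R$. There are inclusion preserving inverse bijections
\[
\begin{tikzcd}
\biggl\{\begin{matrix}\text{Thick subcategories}\\ \text{of } \mf(R,f)\end{matrix}\biggr\}\arrow[r,shift left=0.8ex,"\sigma"]&\biggl\{\begin{matrix}\text{Specialization closed}\\ \text{subsets of } \Eig(R,f)\end{matrix}\biggr\}\arrow[l,shift left=0.8ex,"\tau"]
\end{tikzcd}
\]
given by $\sigma(\T)=\bigcup_{P\in\T}\Eig(P)$ and $\tau(\mathcal U)=\{P\mid \Eig(P)\subseteq\mathcal U\}$.
\end{introthm}

If $\m$ is a maximal ideal with $f\in\m^2$, the part of $\Eig(R,f)$ over $\m$ consists of all closed points of an affine space of dimension $c(\m)$. When $R$ has a global presentation, the whole space has a closed form.

\begin{introthm}\label{thm_B}
Let $R=Q/(g_1,\ldots,g_c)$, where $Q$ is regular and $g_1,\ldots,g_c$ is a regular sequence, and let $\tilde f\in Q$ lift $f$. Set $B=Q[t_1,\ldots,t_c]$ and $W=\tilde f-\sum g_it_i$. The thick subcategories of $\mf(R,f)$ are in inclusion preserving bijection with the specialization closed subsets of
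\[
\Crit(W)=\{\fQ\in\spec B\mid W\in\fQ^2B_\fQ\text{ and }B/\fQ\text{ is a finite $Q$-module}\}\,.
\]
\end{introthm}

There are several consequences. A two-periodic complex of finitely generated projective modules is built from $R$ exactly when its Eisenbud operators are nilpotent on every fiber; see Corollary~\ref{cor_flag}. This decides when such a complex is a homotopy retract of one with a finite projective flag, in the sense of Avramov, Buchweitz, and Iyengar~\cite{ABI}. In another direction, Efimov and Positselski~\cite{EP} showed by example that the Thomason--Trobaugh--Neeman localization theorem fails for locally free matrix factorizations. In the setting of Theorem~\ref{thm_B}, the finiteness condition in $\Crit(W)$ is the only obstruction to extending from a principal open set; see Corollary~\ref{cor_extension}. Finally, these phenomena characterize the rings involved.

\begin{introthm}\label{thm_C}
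Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item $R$ is regular if and only if every thick subcategory of $\mf(R,0)$ is a tensor ideal.
\item $R$ is locally complete intersection if and only if there are no nonzero morphisms between any two thick subcategories of $\mf(R,0)$ whose intersection is zero.
\end{enumerate}
\end{introthm}

The proof of Theorem~\ref{thm_B} transports a factorization over $R$ to a factorization of $W$ over the regular ring $B$, where the classification from \cite{LP} applies. Trading a complete intersection for a potential that is linear in new variables is a well-known idea. It appears in work of Orlov~\cite{Orlov}, Isik~\cite{Isik}, Shipman~\cite{Shipman}, and Burke and Walker~\cite{BW}, with a potential in work of Hirano~\cite{HiranoK}, and in Martin's curved BGG correspondence as used in \cite{LP}. It also underlies Stevenson's classification for singularity categories~\cite{Stevenson}. What is added here is the determination of the supports that come from \emph{projective} factorizations, and their description by eigenvalues.

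For Theorem~\ref{thm_A} there is no global ring $B$. We combine Theorem~\ref{thm_B} over the completed local rings with the local-global principle of Benson, Iyengar, and Krause~\cite{BIK}. The remaining difficulty is to construct an object with prescribed eigenvalues. We do this by excising unwanted eigenvalues one prime at a time, and the process stops because an endomorphism ring has only finitely many associated primes.

We do not obtain a classification over rings that are not locally complete intersection. Theorem~\ref{thm_C} shows only that no support theory there can both classify thick subcategories and detect the vanishing of morphisms.

\section{Matrix factorizations}

In this section $R$ is a commutative noetherian ring and $f\in R$. We write $\Supp$ for the support of a module, and $\cV(\fa)$ for the set of primes containing an ideal $\fa$.

\begin{chunk}
A \textbf{factorization} of $f$ is a $\Z/2$-graded projective $R$-module $P$ with an odd endomorphism $\del$ such that $\del^2=f\cdot\id$. Factorizations form a triangulated homotopy category $\MF(R,f)$, with suspension $\shift$. The finitely generated ones form the full triangulated subcategory $\mf(R,f)$. In the notation of \cite{LP}, this is $\perf(R[\chi^{\pm1}],f\chi)$ with $|\chi|=-2$.

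For $P,P'$ in $\mf(R,f)$, the module $\Hom_R(P,P')$ is an object of $\mf(R,0)$. Its homology $\Hom^*(P,P')$ is the graded module of morphisms in $\mf(R,f)$. This is a finitely generated $R$-module, and its formation commutes with flat base change. We set $\End(P)=\Hom^0(P,P)$.
\end{chunk}

\begin{chunk}\label{reflect}
The thick subcategory $\thick(P)$ generated by $P$ consists of the retracts of objects obtained from $P$ by finitely many suspensions and cones. Hence, if $F$ is a fully faithful exact functor, then $P'\in\thick(P)$ if and only if $FP'\in\thick(FP)$. This applies to the inclusion $\mf(R,f)\subseteq\MF(R,f)$.
\end{chunk}

\begin{chunk}\label{support}
For a prime $\p$, set
\[
\h_\p(P)=\begin{cases}\h(P\otimes_R\kappa(\p))&\text{if }f\in\p\,,\\ 0&\text{otherwise.}\end{cases}
\]
This is a homological functor to finite dimensional $\kappa(\p)$-vector spaces. By Nakayama's lemma, $P_\p=0$ in $\mf(R_\p,f)$ if and only if $\h_\p(P)=0$; see \cite[2.5 and Lemma~2.7]{LP}. Thus
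\[
\supp(P)\coloneqq\{\p\mid\h_\p(P)\neq0\}=\Supp\End(P)
\]
is closed. If $\p\in\supp(P)$, then $f\in\p^2R_\p$ by \cite[Proposition~3.2]{LP}.

Given an ideal $\fa$, let $P\kos\fa$ be the tensor product of $P$ with the Koszul complex on a list of generators of $\fa$. It belongs to $\thick(P)$ and has support $\supp(P)\cap\cV(\fa)$. By the Hopkins--Neeman theorem, $\thick(P\kos\fa)$ does not depend on the generators.
\end{chunk}

The following result is the input from the regular case.

\begin{chunk}\label{regular_case}
Let $B$ be a regular ring and $W\in B$. By \cite[Proposition~3.2 and Corollary~3.7]{LP}:
\begin{enumerate}
\item for $Y,Y'$ in $\mf(B,W)$, one has $Y'\in\thick(Y)$ if and only if $\supp(Y')\subseteq\supp(Y)$;
\item a prime $\fQ$ lies in the support of an object of $\mf(B,W)$ if and only if $W\in\fQ^2B_\fQ$.
\end{enumerate}
We will also use that $\supp(Y)=\Supp\h(Y)$ for $Y$ in $\mf(B,0)$. Indeed, if $Y_\fQ$ is acyclic, then its modules of cycles are arbitrarily high syzygies over a regular local ring. They are therefore free, and $Y_\fQ$ is contractible.
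\end{chunk}

The second part of the next lemma is a case of the local-global principle of \cite{BIK}. We include the short proof.

\begin{lemma}\label{local_global}
Let $\T$ be a thick subcategory of $\mf(R,f)$.
\begin{enumerate}
\item For a multiplicative set $U\subseteq R$, each object of $\thick(U^{-1}\T)\subseteq\mf(U^{-1}R,f)$ is a retract of $U^{-1}C$ for some $C$ in $\T$.
\item If $(P\kos\p)_\p$ belongs to $\thick(\T_\p)$ for every prime $\p$, then $P$ belongs to $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a unit, every morphism $U^{-1}C\to U^{-1}C'$ is the localization of a morphism $C\to C'$. So the objects $U^{-1}C$ are closed under cones up to isomorphism, which gives (1).

For (2), suppose $P\notin\T$, and choose an ideal $\p$ that is maximal subject to $P\kos\p\notin\T$. It is a proper ideal. If $ab\in\p$, then $\cV(\p)=\cV(\p,a)\cup\cV(\p,b)$, so the Hopkins--Neeman theorem shows that $P\kos\p$ is built from $P\kos(\p,a)$ and $P\kos(\p,b)$. Hence $\p$ is prime.

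Set $Z=P\kos\p$. For $s\notin\p$ the cone of $s\cdot\id^Z$ lies in $\T$, so $s$ acts invertibly on $Z$ in the Verdier quotient $\mf(R,f)/\T$. On the other hand, $Z_\p$ is a retract of some $C_\p$ with $C$ in $\T$, by (1). Thus $s\cdot\id^Z$ factors through $C$ for some $s\notin\p$. It follows that $Z$ is zero in the quotient, so $Z\in\T$, a contradiction.
\end{proof}

\section{Eisenbud operators and support}

Throughout this section $Q$ is a regular ring, $\g=g_1,\ldots,g_c$ is a list of elements of $Q$, and $R=Q/(\g)$. Fix $f\in R$ and a lifting $\tilde f\in Q$. We first adapt Eisenbud's construction \cite[Section~1]{Eisenbud} to factorizations.

\begin{chunk}\label{operators}
Let $P$ in $\mf(R,f)$ have free underlying module. Lift it to a free graded $Q$-module $\tilde P$ with an odd endomorphism $\tilde\del$. There are even endomorphisms $T_i$ of $\tilde P$ with
\[
\tilde\del^2=\tilde f-\sum_{i=1}^cg_iT_i\,.
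\]
We call them the \textbf{Eisenbud operators} of $P$. The same operators serve for $\shift P$. When $f=0$ we take $\tilde f=0$ unless another lifting has been fixed. Lifting $\Hom_R(P,P')$ to $\Hom_Q(\tilde P,\tilde P')$ shows that its operators, for the lifting $0$, are $\alpha\mapsto T'_i\alpha-\alpha T_i$.
\end{chunk}

\begin{lemma}\label{natural}
Let $S$ be an $R$-algebra such that, for every relation $\sum g_iu_i=0$ in $Q$, each $u_i$ maps to zero in $S$. Then each $T_i$ induces an endomorphism of the factorization $P\otimes_RS$. Up to homotopy, it is independent of the choices and commutes with $\alpha\otimes_RS$ for every morphism $\alpha\colon P\to P'$.
\end{lemma}

\begin{proof}
As $\tilde\del$ commutes with its square, $\sum g_i[\tilde\del,T_i]=0$, and this gives the first claim. Lift $\alpha$ to $\tilde\alpha$ and write $\tilde\del'\tilde\alpha-\tilde\alpha\tilde\del=\sum g_i\psi_i$. Then
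\[
\sum g_i(\tilde\alpha T_i-T'_i\tilde\alpha)=(\tilde\del')^2\tilde\alpha-\tilde\alpha\tilde\del^2=\sum g_i(\tilde\del'\psi_i+\psi_i\tilde\del)\,.
\]
So $\psi_i$ is the required homotopy over $S$. Independence of the choices is the case $\alpha=\id$.
\end{proof}

The hypothesis holds for $S=R$ when $\g$ is a regular sequence. It also holds for the residue field when $Q$ is local and $\g$ minimally generates a proper ideal.

For the rest of this section and all of the next, assume that $\g$ is a regular sequence. Set
\[
B=Q[\bt]=Q[t_1,\ldots,t_c]\quad\text{and}\quad W=\tilde f-\sum_{i=1}^cg_it_i\,.
\]

\begin{definition}
Let $P$ be in $\mf(R,f)$ and $\p\in\spec R$. The Eisenbud operators of $P_\p$ commute up to homotopy, by Lemma~\ref{natural} with $\alpha=T_j$. So $\h_\p(P)$ is a $\kappa(\p)[\bt]$-module of finite length, with $t_i$ acting as $T_i$. Identifying $\spec\kappa(\p)[\bt]$ with the fiber of $\spec B$ over $\p$, define
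\[
\V(P)=\bigcup_{\p\in\spec R}\Supp_{\kappa(\p)[\bt]}\h_\p(P)\subseteq\spec B\,.
\]
\end{definition}

\begin{chunk}\label{elementary}
By Lemma~\ref{natural}, $\h_\p$ is a homological functor to $\kappa(\p)[\bt]$-modules. Hence:
\begin{enumerate}
\item for any $\mathcal U\subseteq\spec B$, the objects $P$ with $\V(P)\subseteq\mathcal U$ form a thick subcategory;
\item $\V(P\kos\fa)$ is the part of $\V(P)$ lying over $\cV(\fa)$;
\item the image of $\V(P)$ in $\spec R$ is $\supp(P)$.
\end{enumerate}
Since $\V(P)$ is defined fiber by fiber, its formation commutes with localizing $Q$.
\end{chunk}

The next result is the link with the regular case.

\begin{proposition}\label{lift}
Let $P$ in $\mf(R,f)$ have free underlying module. There is an object $Y$ in $\mf(B,W)$ such that
\[
Y\otimes_QR\cong\shift^cP\ \text{ in }\MF(R,f)\quad\text{and}\quad\supp(Y)=\V(P)\,.
\]
\end{proposition}

\begin{proof}
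Let $E$ be the Koszul complex on $\g$ over $Q$, with exterior generators $e_1,\ldots,e_c$ and differential $d$. The $\Z/2$-graded dg algebra $\mathcal A=\End_Q(\tilde P)\otimes_QE$, with differential $d$, acts on $\tilde P\otimes_QE$. Write $\mathcal A_j$ for its part of exterior degree $j$. As $\g$ is regular, $(\mathcal A,d)$ is exact in positive exterior degrees.

We construct an odd element $\delta=\sum\delta_j$, with $\delta_j\in\mathcal A_j$, such that
\[
d\delta+\delta^2=\tilde f\,.
\]
Take $\delta_0=\tilde\del$ and $\delta_1=\sum T_ie_i$; this solves the equation in exterior degree zero. Suppose $j\geqslant1$ and that $\delta=\delta_0+\cdots+\delta_j$ solves it in degrees less than $j$. The differential of $(\delta^2)_j$ is the degree $j-1$ part of $(d\delta)\delta-\delta(d\delta)$. This equals the degree $j-1$ part of $(\tilde f-\delta^2)\delta-\delta(\tilde f-\delta^2)=0$. By exactness there is an odd $\delta_{j+1}$ with $d\delta_{j+1}=-(\delta^2)_j$, completing the induction.

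The element $\theta=\sum t_ie_i$ of $\mathcal A[\bt]$ is graded central, has square zero, and satisfies $d\theta=\sum g_it_i$. Therefore
\[
Y=\bigl((\tilde P\otimes_QE)[\bt],\ d+\delta-\theta\bigr)
\]
is a factorization of $W$ over $B$.

The map $d$ vanishes on $Y\otimes_QR$. Give $t_i$ weight $1$ and $e_i$ weight $-1$, and let $F_\nu\subseteq Y\otimes_QR$ be the span of the elements of weight at most $\nu$. Both $\delta_0$ and $\theta$ preserve weight, and the other $\delta_j$ lower it. So the $F_\nu$ form an exhaustive filtration by subfactorizations that is split over $R$, and its first nonzero term is
\[
F_{-c}=P\otimes e_1\cdots e_c\cong\shift^cP\,.
\]
For $\nu>-c$, the quotient $F_\nu/F_{\nu-1}$ is the tensor product of $P$ with a strand of the Koszul complex on $\bt$ that is split exact over $R$. It is therefore contractible, and so $F_{\nu-1}\subseteq F_\nu$ splits as a map of factorizations. Thus $Y\otimes_QR$ is the direct sum of $F_{-c}$ and contractible factorizations. This proves the first assertion.

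For the second, $e_i$ is a null-homotopy for $g_i$ on $Y$, and $\supp(Y)\subseteq\cV(W)$. So $\supp(Y)$ lies over the primes $\p$ of $R$ that contain $f$; fix one of these. By the first assertion, $z\mapsto z\otimes e_1\cdots e_c$ induces an isomorphism
\[
\h_\p(P)\cong\h(Y\otimes_Q\kappa(\p))\,.
\]
If $z$ is a cycle of $P\otimes_R\kappa(\p)$, then the boundary of $z\otimes\prod_{j\neq i}e_j$ is $\pm(T_i-t_i)z\otimes e_1\cdots e_c$. Hence the isomorphism is $\kappa(\p)[\bt]$-linear. By \ref{support}, the part of $\supp(Y)$ over $\p$ is the support of $Y\otimes_Q\kappa(\p)$ in $\mf(\kappa(\p)[\bt],0)$. By \ref{regular_case} this is the support of its homology, which finishes the proof.
\end{proof}

\begin{proposition}\label{orthogonal}
If $\V(P)\cap\V(P')=\varnothing$, then $\Hom^*(P,P')=0$.
\end{proposition}

\begin{proof}
We can assume that $Q$ and $R$ are local; let $\m$ be the maximal ideal of $R$. Set $F=\Hom_R(P,P')$, and write $T_i$ for its Eisenbud operators. By \ref{operators}, their joint eigenvalues on $\h_\m(F)$, over an algebraic closure of $\kappa(\m)$, are differences of joint eigenvalues of $P'$ and $P$. None of them is zero. So there is a polynomial $u\in R[\bt]$ without constant term such that $u(T)$ is bijective on $\h_\m(F)$. By \ref{support} the cone of $u(T)$ is zero, so $u(T)$ is bijective on $\h(F)$.

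However, each $T_i$ is zero on $\h(F)$. Indeed, let $\tilde z$ lift a cycle $z$ and write $\tilde\del\tilde z=\sum g_i\tilde y_i$. Applying $\tilde\del$ gives $\sum g_i(T_i\tilde z+\tilde\del\tilde y_i)=0$, so $T_iz$ is a boundary. Therefore $\h(F)=0$.
\end{proof}

\section{Thick subcategories over a complete intersection}

We keep the notation of the previous section, with $\g$ a regular sequence. The set $\Crit(W)$ is defined in Theorem~\ref{thm_B}, which is contained in the following result.

\begin{theorem}\label{embedded}
Let $P,P'$ be in $\mf(R,f)$.
\begin{enumerate}
\item $\V(P)$ is a closed subset of $\spec B$ contained in $\Crit(W)$.
\item $P'\in\thick(P)$ if and only if $\V(P')\subseteq\V(P)$.
\item For each $\fQ\in\Crit(W)$ there is an object $P$ with $\V(P)=\cV(\fQ)$.
\end{enumerate}
Consequently, $\T\mapsto\bigcup_{P\in\T}\V(P)$ is an inclusion preserving bijection from the thick subcategories of $\mf(R,f)$ to the specialization closed subsets of $\Crit(W)$.
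\end{theorem}

\begin{proof}
The even and odd parts of $P\oplus\shift P$ are isomorphic, so this object becomes free after adding a contractible factorization. These operations change neither $\thick(P)$ nor $\V(P)$. For (1) and (2) we can thus assume that $P$ and $P'$ are free. Let $Y$ and $Y'$ be as in Proposition~\ref{lift}.

(1) The set $\V(P)=\supp(Y)$ is closed, and $W\in\fQ^2B_\fQ$ for each of its points $\fQ$, by \ref{regular_case}(2). The characteristic polynomial of $T_i$ on $\tilde P$ is a monic element of $Q[t_i]$ that annihilates every $\h_\p(P)$. It therefore lies in $\fQ$, and so $B/\fQ$ is finite over $Q$.

(2) The forward implication is \ref{elementary}(1). If $\V(P')\subseteq\V(P)$, then $Y'\in\thick(Y)$ by \ref{regular_case}(1). Now apply the exact functor $-\otimes_QR\colon\mf(B,W)\to\MF(R,f)$ and use \ref{reflect}.

(3) Each derivation $\del/\del t_i$ maps $\fQ^2B_\fQ$ into $\fQ B_\fQ$. So $\fQ$ contains $\g$, and hence also $\tilde f$. By \ref{regular_case}(2) and \ref{support}, there is a $Y$ in $\mf(B,W)$ with $\supp(Y)=\cV(\fQ)$. Choose monic polynomials $q_i\in Q[t_i]$ that lie in $\fQ$. Then $\tilde P=Y/(\bq)Y$ is a finitely generated projective $Q$-module, and $P=\tilde P\otimes_QR$ is in $\mf(R,f)$. The differential of $\tilde P$ has square $\tilde f-\sum g_it_i$, so the Eisenbud operators of $P$ are the multiplications by the $t_i$. For a prime $\p$ of $R$ containing $f$, this gives an isomorphism of $\kappa(\p)[\bt]$-modules
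\[
\h_\p(P)\cong\h\bigl(\overline Y/(\bq)\overline Y\bigr)\quad\text{where}\quad\overline Y=Y\otimes_Q\kappa(\p)\,.
\]
The sequence $\bq$ is regular on $\kappa(\p)[\bt]$. By the long exact sequences in homology and Nakayama's lemma, the support of this module is $\Supp\h(\overline Y)\cap\cV(\bq)$. By \ref{regular_case} this is the part of $\cV(\fQ)$ over $\p$, as required.

For the last statement, (3) shows that each specialization closed subset $\mathcal U$ is the image of $\{P\mid\V(P)\subseteq\mathcal U\}$. Suppose next that $\V(P')\subseteq\bigcup_{P\in\T}\V(P)$. As $\V(P')$ has finitely many generic points, it is contained in $\V(P)$ for a single $P$ in $\T$. So $P'\in\T$ by (2), and the map is injective.
\end{proof}

\begin{example}
Let $R=k[z]/(z^2)$ and $f=0$, so that $W=-z^2t$. Then $\Crit(W)$ is the set of closed points of $\spec k[t]$, and thick subcategories correspond to arbitrary sets of closed points. The complex with differentials $z$ and $\lambda z$ has eigenvalue $-\lambda$. The duality $\Hom_R(-,R)$ negates eigenvalues, so it moves thick subcategories when $\operatorname{char}k\neq2$. This is in contrast with the behavior of duality over a Koszul complex in \cite{LP}.
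\end{example}

\begin{corollary}\label{cor_extension}
Let $s\in Q$ and let $P$ be in $\mf(R_s,f)$. Then $P$ is a retract of the localization of an object of $\mf(R,f)$ if and only if the closure of $\V(P)$ in $\spec B$ is finite over $\spec Q$.
\end{corollary}

\begin{proof}
If $P$ is a retract of $C_s$, then the closure lies in $\V(C)$, which is finite over $\spec Q$ by Theorem~\ref{embedded}(1). Conversely, if the closure is finite, then its generic points lie in $\Crit(W)$. By Theorem~\ref{embedded}(3) it equals $\V(C)$ for some $C$ in $\mf(R,f)$. Then $P\in\thick(C_s)$ by Theorem~\ref{embedded}(2) over $Q_s$, and Lemma~\ref{local_global}(1) applies.
\end{proof}

\begin{example}
Let $R=k[z,s]/(z^2)$. The complex over $R_s$ with differentials $z$ and $z/s$ has support $\cV(z,st+1)$, which is not finite over $\spec k[z,s]$. So it does not extend to $R$, even up to summands.
\end{example}

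\section{Thick subcategories over a locally complete intersection ring}

In this section we prove Theorems~\ref{thm_A} and~\ref{thm_C}. We begin with a construction that is valid over any commutative noetherian ring $R$. It is a Koszul factorization, as in \cite{BGS}, with coefficients in a finite free algebra.

\begin{chunk}\label{koszul}
Let $\m$ be a maximal ideal of $R$ with residue field $k$, and let $f\in\m^2$. Choose a minimal Cohen presentation $\widehat{R_\m}=Q/(\g)$. That is, $(Q,\n)$ is a regular local ring and $\g=g_1,\ldots,g_c$ minimally generates an ideal contained in $\n^2$. Choose a lifting $\tilde f$, which necessarily lies in $\n^2$. By Lemma~\ref{natural}, each Eisenbud operator of $P\otimes_R\widehat{R_\m}$ acts on $\h_\m(P)$, naturally in $P$.

Let $\ba$ be a list of elements of $\m$ that generates $\m R_\m$ and satisfies $f\in\m(\ba)$. Let $(K,d)$ be the Koszul complex on $\ba$, and let $K^Q$ be the Koszul complex on a lifting of $\ba$ to $Q$. For a cycle $\xi\in\m K_1$ choose a lifting $\tilde\xi\in K^Q_1$. The class of $d\tilde\xi$ in $(\g)/\n(\g)$ is well defined. The resulting map from these cycles to $(\g)/\n(\g)$ is onto after completion, since $\g\subseteq\n^2$. As its target is annihilated by $\m$, it is itself onto. Hence there are $\xi_0,\ldots,\xi_c\in\m K_1$ such that, for $i\geqslant1$,
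\[
d\xi_0=f\,,\quad d\xi_i=0\,,\quad\text{and}\quad d\tilde\xi_0\equiv\tilde f\,,\quad d\tilde\xi_i\equiv g_i\pmod{\n(\g)}\,.
\]
Let $N$ be the module $K[\bt]$ with the map $d+(\xi_0-\sum t_i\xi_i)\wedge-$. This is a factorization of $f$ over $R[\bt]$.

A maximal ideal $x$ of $k[\bt]$ is generated by $c$ polynomials, the $i$th of which involves only $t_1,\ldots,t_i$ and is monic in $t_i$. Lift them to polynomials $\bq$ of the same form in $R[\bt]$. Then $\bq$ is a regular sequence and $R[\bt]/(\bq)$ is finite free over $R$. Set
\[
S_x=(N/(\bq)N)\kos\m\quad\text{in}\quad\mf(R,f)\,.
\]
The differential of $S_x$ vanishes modulo $\m$. Lifting $\ba$, the $\xi_i$, $\bq$, and the generators of $\m$ to $Q$ shows that $T_i$ acts on $\h_\m(S_x)$ as $t_i$. Therefore $\supp(S_x)=\{\m\}$, and $\h_\m(S_x)$ is a nonzero direct sum of copies of $k[\bt]/x$.
\end{chunk}

From here until Corollary~\ref{cor_flag}, assume that $R$ is locally complete intersection, and fix $f\in R$.

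\begin{chunk}
For each prime $\p$ with $f\in\p^2R_\p$, fix a minimal Cohen presentation of $\widehat{R_\p}$ and a lifting of $f$. Its relations form a regular sequence, of length $c(\p)$. Let $\Aff(\p)$ be the set of maximal ideals of $\kappa(\p)[t_1,\ldots,t_{c(\p)}]$. For $P$ in $\mf(R,f)$, or in $\mf(R_\p,f)$, set
\[
\Eig_\p(P)=\Supp_{\kappa(\p)[\bt]}\h_\p(P)\subseteq\Aff(\p)\,.
\]
This finite set is the part of $\V(P\otimes\widehat{R_\p})$ over the closed point. For $x\in\Aff(\p)$, let $S_x$ be the object of $\mf(R_\p,f)$ obtained by applying \ref{koszul} to $R_\p$. Thus $\Eig_\p(S_x)=\{x\}$.

When $f\notin\p^2R_\p$, we set $\Aff(\p)=\Eig_\p(P)=\varnothing$. In this case $\h_\p(P)=0$ by \ref{support}.
\end{chunk}

\begin{lemma}\label{local}
For $Z$ in $\mf(R_\p,f)$ one has
\[
\thick(Z\kos\p)=\thick(S_x\mid x\in\Eig_\p(Z))\,.
\]
In particular, $x\mapsto\thick(S_x)$ is a bijection from $\Aff(\p)$ to the set of minimal nonzero thick subcategories of $\mf(R_\p,f)$.
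\end{lemma}

\begin{proof}
Morphisms between objects supported at the closed point form modules of finite length. So completion is fully faithful on these objects. The completions of $Z\kos\p$ and $\bigoplus_{x\in\Eig_\p(Z)}S_x$ have the same set $\V$, namely $\Eig_\p(Z)$. The equality now follows from Theorem~\ref{embedded}(2) and \ref{reflect}. For the last statement, note that $\Eig_\p(Z)$ is nonempty when $Z\neq0$, and is contained in $\{x\}$ when $Z\in\thick(S_x)$.
\end{proof}

\begin{definition}\label{def_eig}
For $P$ in $\mf(R,f)$, define subsets of $\bigsqcup_\p\Aff(\p)$ by
\[
\Eig(P)=\bigsqcup_{\p\in\spec R}\Eig_\p(P)\quad\text{and}\quad\Eig(R,f)=\bigcup_{P\in\mf(R,f)}\Eig(P)\,.
\]
Let $\p\subsetneq\q$ be primes, with $y\in\Aff(\p)$ and $x\in\Aff(\q)$. Write $\widehat{R_\q}=Q/(\g)$ for the chosen presentation, and view $x$ as a maximal ideal of $Q[\bt]$. We write $y\rightsquigarrow x$ if there are a prime $\fP$ of $\widehat{R_\q}$ over $\p$, and a prime $\fQ\subseteq x$ of $Q[\bt]$ over $\fP$, such that
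\[
\fQ\in\V\bigl(S_y\otimes_{R_\p}Q_\fP/(\g)\bigr)\,.
\]
\textbf{Specialization} is the partial order generated by $\rightsquigarrow$. We write $\overline y$ for the set of specializations of $y$, including $y$ itself.

A point $x\in\Eig_\q(P)$ is \textbf{isolated} for $P$ if no prime in $\V(P\otimes_R\widehat{R_\q})$ is properly contained in $x$.
\end{definition}

\begin{lemma}\label{specialization}
Let $P$ be in $\mf(R,f)$.
\begin{enumerate}
\item If $y\in\Eig(P)$ and $y\rightsquigarrow x$, then $x\in\Eig(P)$.
\item If $x\in\Eig(P)$ is not isolated for $P$, then $y\rightsquigarrow x$ for some $y\in\Eig(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{def_eig}, and set $\widehat P=P\otimes_R\widehat{R_\q}$.

(1) By Lemma~\ref{local}, $S_y$ is in $\thick(P_\p)$. Extending scalars to $Q_\fP/(\g)$ shows that $\fQ\in\V(\widehat P)$. This set is closed, so it contains $x$.

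(2) Choose $\fQ\subsetneq x$ in $\V(\widehat P)$. It lies over a prime $\fP$ of $\widehat{R_\q}$. Since $Q[\bt]/\fQ$ is finite over $Q$ and is not a field, $\fP$ is not maximal. So $\fP$ lies over a prime $\p\subsetneq\q$ of $R$. By \ref{elementary}(2), the prime $\fQ$ belongs to $\V((P\kos\p)\otimes_RQ_\fP/(\g))$. By Lemma~\ref{local}, $(P\kos\p)_\p$ is built from the objects $S_y$ with $y\in\Eig_\p(P)$. Hence $\fQ\in\V(S_y\otimes_{R_\p}Q_\fP/(\g))$ for one of them.
\end{proof}

The next lemma removes isolated eigenvalues by a global construction.

\begin{lemma}[Excision]\label{excision}
Let $X\subseteq\Eig_\q(P)$ be a nonempty set of points that are isolated for $P$. Then $\q\in\Ass_R\End(P)$, and there is an object $P'$ in $\thick(P)$ such that
\[
\Eig_\q(P')=\Eig_\q(P)\smallsetminus X\quad\text{and}\quad\Eig_\p(P')=\Eig_\p(P)\ \text{ for all }\p\not\supseteq\q\,.
\]
\end{lemma}

\begin{proof}
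Set $\widehat P=P\otimes_R\widehat{R_\q}$. Each point of $X$ is a connected component of $\V(\widehat P)$, so $X'=\V(\widehat P)\smallsetminus X$ is closed. Consider the objects $C\oplus C'$ of $\mf(\widehat{R_\q},f)$ with $\V(C)\subseteq X$ and $\V(C')\subseteq X'$. They are closed under cones by Proposition~\ref{orthogonal}, and they build $\widehat P$ by Theorem~\ref{embedded}. So $\widehat P$ is a retract of one of them. Hence
\[
\id^{\widehat P}=\varepsilon+\varepsilon'\,,
\]
where $\varepsilon$ factors through $C$ and $\varepsilon'$ factors through $C'$.

Decompose the $\kappa(\q)[\bt]$-module $\h_\q(P)$ as $H\oplus H'$, with $H$ supported on $X$ and $H'$ supported away from $X$. Then $\varepsilon$ vanishes on $H'$ and $\varepsilon'$ vanishes on $H$. So $\varepsilon$ induces the projection onto $H$, and in particular $\varepsilon\neq0$.

As $C$ is supported at the closed point, $\varepsilon$ is annihilated by a power of $\q$. Writing $\Gamma_\q$ for the $\q$-power torsion submodule, flat base change gives
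\[
\Gamma_\q\End(\widehat P)\cong(\Gamma_\q\End(P))\otimes_R\widehat{R_\q}\cong(\Gamma_\q\End(P))_\q\,,
\]
the second isomorphism because the module on the right has finite length. This module is nonzero, so $\q\in\Ass_R\End(P)$. Moreover, $\varepsilon=\alpha/s$ for some $\alpha\in\Gamma_\q\End(P)$ and $s\notin\q$.

Set $P'=\cone(\alpha)$. The map $\h_\q(\alpha)$ is bijective on $H$ and zero on $H'$, which gives the first equality. If $\p\not\supseteq\q$, then $\alpha_\p=0$ and $P'_\p\cong P_\p\oplus\shift P_\p$, which gives the second.
\end{proof}

\begin{proposition}\label{realization}
For each $y\in\Eig(R,f)$ there is an object $P$ in $\mf(R,f)$ with $\Eig(P)=\overline y$.
\end{proposition}

\begin{proof}
Say $y\in\Aff(\p)$. Let $\mathcal P$ be the class of objects $P$ with $y\in\Eig(P)$ and $\supp(P)\subseteq\cV(\p)$. It is nonempty, as it contains $P\kos\p$ whenever $y\in\Eig(P)$. For $P$ in $\mathcal P$ we have $\overline y\subseteq\Eig(P)$, by Lemma~\ref{specialization}(1). Set
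\[
U(P)=\{\q\in\spec R\mid\Eig_\q(P)\not\subseteq\overline y\}\,.
\]
We must find $P$ in $\mathcal P$ with $U(P)$ empty.

Let $\q$ be a minimal element of $U(P)$. We claim that each $x\in\Eig_\q(P)\smallsetminus\overline y$ is isolated for $P$. If not, Lemma~\ref{specialization}(2) gives $y'\rightsquigarrow x$, with $y'\in\Eig(P)$ lying over a smaller prime. By minimality $y'\in\overline y$, and so $x\in\overline y$, a contradiction.

It follows from Lemma~\ref{excision} that $\q\in\Ass_R\End(P)$. So $U(P)$ has finitely many minimal elements. As primes satisfy the descending chain condition, the closure of $U(P)$ is the union of the sets $\cV(\q)$ over these minimal elements.

Since $\spec R$ is noetherian, we can choose $P$ in $\mathcal P$ for which this closure is minimal. Suppose $U(P)$ has a minimal element $\q$. Apply Lemma~\ref{excision} with $X=\Eig_\q(P)\smallsetminus\overline y$ to obtain $P'$. We have $\q\supseteq\p$. If $\q=\p$ then $y\notin X$, and otherwise $\p\not\supseteq\q$. In both cases $y\in\Eig(P')$, so $P'$ is in $\mathcal P$. Also $U(P')\subseteq U(P)\smallsetminus\{\q\}$. By the minimality of $\q$, no element of $U(P')$ is contained in $\q$, so $\q$ is not in the closure of $U(P')$. This contradicts the choice of $P$.
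\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
The map $\sigma$ is well defined by Lemma~\ref{specialization}(1), and $\tau$ is well defined by \ref{elementary}(1). Both preserve inclusions. Proposition~\ref{realization} gives $\sigma\tau(\mathcal U)=\mathcal U$ for each specialization closed subset $\mathcal U$.

Let $\T$ be a thick subcategory. Clearly $\T\subseteq\tau\sigma(\T)$. Let $P$ be in $\tau\sigma(\T)$ and fix a prime $\p$. Each $x\in\Eig_\p(P)$ lies in $\Eig_\p(C)$ for some $C$ in $\T$, so $S_x\in\thick(\T_\p)$ by Lemma~\ref{local}. By the same lemma, these objects build $(P\kos\p)_\p$. Therefore $P\in\T$, by Lemma~\ref{local_global}(2).
\end{proof}

\begin{remark}
The poset $\Eig(R,f)$ does not depend on the chosen presentations. By Lemma~\ref{local}, its points are minimal nonzero thick subcategories of the categories $\mf(R_\p,f)$. By Lemma~\ref{specialization}(1) and Proposition~\ref{realization}, $x$ is a specialization of $y$ exactly when each $\Eig(P)$ that contains $y$ also contains $x$. Furthermore, \ref{koszul} shows that $\Aff(\m)\subseteq\Eig(R,f)$ for each maximal ideal $\m$. Since each $\Eig_\m(P)$ is finite, $\mf(R,f)$ has no classical generator if $f\in\m^2$ for some maximal ideal $\m$ at which $R$ is singular.
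\end{remark}

The object $R$ of $\mf(R,0)$, with zero differential, has the single eigenvalue $0$ at every prime. So Theorem~\ref{thm_A} specializes as follows.

\begin{corollary}\label{cor_flag}
Let $R$ be locally complete intersection and let $P$ be in $\mf(R,0)$. Then $P\in\thick(R)$ if and only if the Eisenbud operators are nilpotent on $\h(P\otimes_R\kappa(\p))$ for every prime $\p$. \qed
\end{corollary}

We now drop the hypothesis on $R$. The converse in Theorem~\ref{thm_C}(2) rests on the following fact.

\begin{chunk}\label{pollitz}
Let $Q$ be a regular local ring, let $\g$ be a list of elements in its maximal ideal, and let $E$ be the Koszul complex on $\g$. If $Q/(\g)$ is a perfect dg $E$-module, then $\g$ is a regular sequence. This is a case of J{\o}rgensen's amplitude inequality~\cite{Jorgensen}: the homology of a nonzero perfect dg $E$-module has amplitude at least that of $\h(E)$. Its use for detecting complete intersections by cohomological support is due to Pollitz~\cite{Pollitz}.
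\end{chunk}

\begin{lemma}\label{nonacyclic}
In the setting of \ref{koszul}, take $f=0$, $\tilde f=0$, and $\xi_0=0$, and let $\ba$ minimally generate $\m R_\m$. If $R_\m$ is not complete intersection, then $\h(S_x)\neq0$ for some maximal ideal $x\neq(\bt)$ of $k[\bt]$.
\end{lemma}

\begin{proof}
By flat base change we can assume $R=Q/(\g)$. Replacing $g_i$ by $d\tilde\xi_i$, we can also assume $d\tilde\xi_i=g_i$. Let $E$ be the Koszul complex on $\g$. The dg algebra $K^Q$ resolves $k$ over $Q$, and $K^Q\otimes_QE$ is an exterior algebra over $K^Q$ on the cycles $\tilde\xi_i-e_i$. Adjoining divided power variables that kill these cycles gives a semifree resolution of $k$ over $E$. Hence $R\otimes^{\mathrm L}_Ek$ is computed by the Tate complex
\[
C=K\langle X_1,\ldots,X_c\mid dX_i=\xi_i\rangle\,.
\]
By \ref{pollitz}, $R$ is not perfect over $E$, so $\h(C)$ has infinite length.

With $|t_i|=-2$, the object $N$ is a $\Z$-graded complex. Each element of $\ba$ is null-homotopic on it, so $\h(N)$ is a finitely generated graded $k[\bt]$-module. Suppose its support is contained in $\{(\bt)\}$. Tensor $N$ over $R[\bt]$ with the exact \v{C}ech sequence
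\[
0\to R[\bt]\to\bigoplus_iR[\bt]_{t_i}\to\cdots\to R[\bt]_{t_1\cdots t_c}\to D\to0\,,
\]
where $D$ is the module of inverse polynomials. The localized terms become acyclic, so $\h(N\otimes_{R[\bt]}D)$ is a shift of $\h(N)$ and has finite length. But $D$ is the divided power algebra on the $X_i$, with $t_i$ acting as $-\del/\del X_i$. So $N\otimes_{R[\bt]}D$ is a shift of $C$, a contradiction.

Thus the support of $\h(N)$ contains a maximal ideal $x\neq(\bt)$. As $\bq$ is a regular sequence that vanishes at $x$, the long exact sequences in homology and Nakayama's lemma give $\h(S_x)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C}]
We first note that, with the choices in Lemma~\ref{nonacyclic},
\begin{equation}\label{disjoint}
\thick(R)\cap\thick(S_x)=0\quad\text{for each }x\neq(\bt)\,.
\end{equation}
Indeed, some $t_i$ is not in $x$. The natural operator $T_i$ is then bijective on $\h_\m(Z)$ for each $Z$ in $\thick(S_x)$, and it is nilpotent for each $Z$ in $\thick(R)$. So an object $Z$ of the intersection has $\h_\m(Z)=0$. Since $\supp(Z)\subseteq\{\m\}$, it is zero.

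(1) If $R$ is regular, then $\mf(R,0)=\thick(R)$ by \ref{regular_case}(1), so each thick subcategory is a tensor ideal. Otherwise $R$ is singular at a maximal ideal $\m$. There $c\geqslant1$, so there is an $x\neq(\bt)$. By \eqref{disjoint} the nonzero object $S_x=S_x\otimes_RR$ is not in $\thick(R)$, and so $\thick(R)$ is not a tensor ideal.

(2) Suppose $R$ is locally complete intersection and $\thick(P)\cap\thick(P')=0$. By Theorem~\ref{thm_A}, the sets $\Eig(P)$ and $\Eig(P')$ are disjoint. Fix a maximal ideal $\m$, with presentation $\widehat{R_\m}=Q/(\g)$. The set
\[
\V(P\otimes_R\widehat{R_\m})\cap\V(P'\otimes_R\widehat{R_\m})
\]
is closed and finite over the local ring $Q$, and it has no point over the closed point. It is therefore empty. By Proposition~\ref{orthogonal}, $\Hom^*(P,P')\otimes_R\widehat{R_\m}=0$. As this holds for all $\m$, we get $\Hom^*(P,P')=0$.

Conversely, suppose $R$ is not locally complete intersection. The complete intersection property localizes~\cite{Avramov}, so it fails at a maximal ideal $\m$. Take $x$ as in Lemma~\ref{nonacyclic}. Then $\thick(R)$ and $\thick(S_x)$ intersect trivially by \eqref{disjoint}, while $\Hom^*(R,S_x)=\h(S_x)\neq0$.
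\end{proof}

\end{document}
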